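# A short proof of the sparsity theorem for generic motion sheaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vermant proved that a generic motion sheaf of lines in $\mathbb R^n$ on a graph $\Gamma$ has vanishing first cohomology if and only if $(n-2)\Gamma$ is $(n-1,n)$-sparse. We give a short proof by elementary linear algebra. At a generic point, multiplying a stress edge by edge by a coordinate of a motion gives another stress. It follows that a minimal dependent set of edges is rigid, and rank–nullity then gives the count. The argument works without change for hypergraphs and for subspaces of any dimension.

## 1. Introduction

### The theorem

Let $\Gamma=(V,E)$ be a finite hypergraph with nonempty edges. It is a *graph* if every edge has two vertices. Fix integers $0\le s<n$ and put $d=n-s$.

Following Vermant [13], a *motion sheaf* $\mathcal M_S$ on the incidence graph $I(\Gamma)$ is given by a family of $s$-dimensional subspaces
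$$S=(S_v)_{v\in V}\in M_{s,n}(\Gamma):=\operatorname{Gr}(s,\mathbb R^n)^V .$$
Put $S_e=\bigcap_{v\in e}S_v$. By definition, $H^0(I(\Gamma),\mathcal M_S)$ and $H^1(I(\Gamma),\mathcal M_S)$ are the kernel and cokernel of
$$
\delta_S:\ \bigoplus_{v\in V}\mathbb R^n/S_v\ \oplus\ \bigoplus_{e\in E}\mathbb R^n/S_e\ \longrightarrow \bigoplus_{(v,e):\,v\in e}\mathbb R^n/S_v,
\qquad (q,w)\longmapsto (w_e-q_v \bmod S_v).
$$
We abbreviate them to $H^0(S)$ and $H^1(S)$. Nothing else about sheaves is needed.

**Theorem 1** (Vermant [13, Theorem 2.6]). *Let $\Gamma$ be a graph and $n\ge3$. Then $H^1(S)=0$ on a nonempty Zariski open subset of $M_{1,n}(\Gamma)$ if and only if $(n-2)\Gamma$ is $(n-1,n)$-sparse, that is,*
$$(n-2)\,|E[X]|\le (n-1)|X|-n\qquad\text{for all }X\subseteq V\text{ with }|X|\ge2 .$$

Here $E[X]$ is the set of edges contained in $X$. We prove a more general statement, since it takes no more work. For $F\subseteq E$, let
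$$V_F=\bigcup_{e\in F}e,\qquad I_F=\{(v,e): e\in F,\ v\in e\}.$$

**Theorem 2.** *For every hypergraph $\Gamma$ and all $0\le s<n$, the set $U=\{S\in M_{s,n}(\Gamma):H^1(S)=0\}$ is Zariski open. If*
$$d\,|I_F|\ \le\ d\,|V_F|+n|F|-n\qquad\text{for all nonempty }F\subseteq E, \tag{$*$}$$
*then $U$ is nonempty and dense in the Euclidean topology. Otherwise $U$ is empty.*

For a graph we have $|I_F|=2|F|$, so $(*)$ reads $(n-2s)|F|\le (n-s)|V_F|-n$. When $2s\le n$, this is equivalent to
$$(n-2s)\,|E[X]|\le (n-s)|X|-n\qquad\text{for all }X\subseteq V\text{ with }|X|\ge 2 .$$
To see this, take $X=V_F$ in one direction and $F=E[X]$ in the other; the inequality is automatic when $E[X]$ is empty. Thus Theorem 1 is the case of Theorem 2 in which $\Gamma$ is a graph and $s=1$.

### Previous results and proofs

For $n=3$, Theorem 1 is the theorem of Pollaczek-Geiringer [9] and Laman [6]. For general $n$, it is equivalent in an affine chart to Whiteley's theorem on parallel redrawings in $\mathbb R^{n-1}$ [15, Theorem 8.2.2]. The proofs known to me follow one of three routes.

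* **Inductive constructions.** This is Laman's route for $n=3$ and Vermant's in general. The proof in [13] passes to auxiliary sheaves on multigraphs and shows that their parameter space is irreducible. It uses long exact sequences to show that $k$-extensions preserve independence. It then applies the Frank–Szegő construction theorem for tight multigraphs [5].
* **Matroid representations and decompositions.** Lovász and Yemini [7] treat $n=3$ using the geometric theorem on Dilworth truncation, and Tanigawa [11] applies that method to parallel redrawings in all dimensions. Tay's short proof for $n=3$ [12] starts from a decomposition into trees. Whiteley [14] derives his picture theorem from a representation theorem for an auxiliary matroid on hypergraphs. Related representations of sparsity matroids appear in [10].
* **Algebraic geometry.** Develin, Martin and Reiner [3] stratify a variety of "photos" of a matroid and relate both sparsity and parallel independence to its irreducibility.

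### What is new

The contribution is the proof. Its one new step is Lemma 4, which comes from perturbing the data at a single vertex. The proof uses no construction or decomposition of sparse graphs, no matching or matroid theorem, no special position, and no dimension theory of varieties. Its only combinatorial step is to choose a minimal dependent set of edges. Sparsity is used once, in the last line of the sufficiency argument.

Vermant notes that the method of [13] would extend to graphs with $s\le (n+2)/4$ if a conjecture of Szegő holds, and suggests that a general theorem may hold for $M_{s,n}(\Gamma)$ [13, §4.2]. Theorem 2 is such a theorem. I do not claim that its statement is essentially new: Section 3 shows that it is equivalent to Whiteley's picture theorem. That theorem is not used here, and it receives a new proof as well.

Some ingredients are old. Lemma 3 is a standard fact about spaces of matrices of bounded rank, going back at least to Flanders [4]. Extracting information about stresses from a first-order argument at a generic point is familiar from Connelly's work on global rigidity [2]. The rigidity of minimal dependent sets is a well-known consequence of the theorems above; here we prove it first and deduce the count from it.

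## 2. The proof

### Coordinates

Let $P=(P_v)_{v\in V}$ be a family of real $d\times n$ matrices. For $F\subseteq E$, define
$$
D_F(P):\ (\mathbb R^d)^{V_F}\oplus(\mathbb R^n)^F\longrightarrow(\mathbb R^d)^{I_F},
\qquad (q,w)\longmapsto (P_vw_e-q_v)_{(v,e)\in I_F}.
$$
Every $S\in M_{s,n}(\Gamma)$ can be written as $S_v=\ker P_v$ with each $P_v$ of rank $d$. Then $P_v$ identifies $\mathbb R^n/S_v$ with $\mathbb R^d$, and under this identification $\delta_S$ and $D_E(P)$ have the same image. Hence
$$H^1(S)=0\iff D_E(P)\text{ is surjective}. \tag{1}$$

A *motion* of $F$ is an element $(q,w)$ of $\ker D_F(P)$. It is determined by $w$, and we call it *trivial* if all the $w_e$ are equal. For $F\neq\emptyset$, the trivial motions are $w_e=x$, $q_v=P_vx$ with $x\in\mathbb R^n$, so they form a space of dimension $n$. By rank–nullity,
$$\operatorname{rank}D_F(P)\le d|V_F|+n|F|-n, \tag{2}$$
with equality if and only if every motion of $F$ is trivial.

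A *stress* of $F$ is a vector $\omega=(\omega_{ve})\in(\mathbb R^d)^{I_F}$ orthogonal to the image of $D_F(P)$. Explicitly, this means
$$
\sum_{e\in F:\ v\in e}\omega_{ve}=0\quad(v\in V_F),
\qquad\qquad
\sum_{v\in e}P_v^{\mathsf T}\omega_{ve}=0\quad(e\in F). \tag{3}
$$
So $D_F(P)$ is surjective if and only if $F$ has no nonzero stress.

Call $P$ *generic* if each of the finitely many matrices $P_v$ and $D_F(P)$ has the largest rank that it attains as $P$ varies. In particular, each $P_v$ then has rank $d$. Genericity is guaranteed by the nonvanishing of finitely many minors, each a nonzero polynomial in the entries of $P$. So the generic families are dense.

### Two lemmas

**Lemma 3.** *Let $A$ and $B$ be real matrices of the same size such that $\operatorname{rank}(A+tB)\le\operatorname{rank}A$ for all $t\in\mathbb R$. Then $B(\ker A)\subseteq\operatorname{im}A$.*

*Proof.* Let $Ax_1,\dots,Ax_r$ be a basis of $\operatorname{im}A$. Suppose that $Ax=0$ and $Bx\notin\operatorname{im}A$. The $r+1$ vectors
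$$(A+tB)x_1,\ \dots,\ (A+tB)x_r,\ Bx$$
are independent for $t=0$, and hence for small $t\ne0$. For such $t$ they all lie in $\operatorname{im}(A+tB)$, because $Bx=(A+tB)(x/t)$. This contradicts the rank assumption. ∎

**Lemma 4 (a stress times a motion is a stress).** *Let $P$ be generic. Let $\omega$ be a stress of $F$, let $(q,w)$ be a motion of $F$, and let $a\in\mathbb R^n$. Then*
$$\omega'_{ve}=\langle a,w_e\rangle\,\omega_{ve}$$
*defines a stress of $F$.*

*Proof.* The equation in (3) at an edge $e$ is just multiplied by the scalar $\langle a,w_e\rangle$, so it holds for $\omega'$.

To check the equation at a vertex $v$, take $z\in\mathbb R^d$ and replace $P_v$ by $P_v+t\,za^{\mathsf T}$. This changes $D_F(P)$ into $D_F(P)+tB$, where $B(q,w)$ has entry $\langle a,w_e\rangle z$ at each incidence $(v,e)$ and is zero at the incidences of other vertices. Since $P$ is generic, the rank cannot increase. By Lemma 3, $B(q,w)$ lies in the image of $D_F(P)$, so
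$$0=\langle\omega,B(q,w)\rangle=\Big\langle\sum_{e\in F:\ v\in e}\omega'_{ve},\ z\Big\rangle .$$
As $z$ is arbitrary, the sum is zero. ∎

### Proof of Theorem 2

**Openness.** The Grassmannian is covered by its standard Zariski open charts [1, §3.4.2]. In such a chart $S_v=\ker P_v$, where $d$ prescribed columns of $P_v$ form the identity matrix and the other entries are the coordinates. By (1), in a product of charts $U$ is the set where some minor of $D_E(P)$ of order $d|I_E|$ is nonzero. So $U$ is Zariski open.

**Necessity.** If $U\neq\emptyset$, then by (1) there is a $P$ for which $D_E(P)$ has independent rows. Each $D_F(P)$ then has independent rows, so its rank is $d|I_F|$. Now (2) gives $(*)$.

**Sufficiency.** Assume $(*)$ and let $P$ be generic. We claim that $D_E(P)$ is surjective. If it is not, choose an inclusion-minimal set $F\subseteq E$ that has a nonzero stress $\omega$. Then $F\ne\emptyset$.

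Say that a stress *vanishes on* an edge $f$ if its entries at all incidences $(v,f)$ are zero. By (3), such a stress of $F$ restricts to a stress of $F\setminus\{f\}$. By minimality,
$$\text{a stress of $F$ that vanishes on some edge of $F$ is zero.} \tag{4}$$
In particular, $\omega$ vanishes on no edge of $F$.

Fix $f\in F$, and let $(q,w)$ be any motion of $F$. After subtracting a trivial motion, we may assume that $w_f=0$. For each $a\in\mathbb R^n$, the stress $(\langle a,w_e\rangle\,\omega_{ve})$ of Lemma 4 vanishes on $f$, so it is zero by (4). Since $\omega$ vanishes on no edge, $\langle a,w_e\rangle=0$ for all $e\in F$ and all $a$. Thus $w=0$.

So every motion of $F$ is trivial, and equality holds in (2). But $D_F(P)$ is not surjective, and therefore
$$d|V_F|+n|F|-n=\operatorname{rank}D_F(P)<d|I_F| .$$
This contradicts $(*)$ and proves the claim.

By (1), $U$ contains $(\ker P_v)_{v\in V}$ for every generic $P$. These points are dense in $M_{s,n}(\Gamma)$, because taking kernels maps the full-rank families continuously onto $M_{s,n}(\Gamma)$. ∎

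This proves Theorem 2, and with it Theorem 1.

## 3. Consequences and remarks

### The Lie group form

Vermant also states the main result for graph-of-groups realisations. We include the deduction, which is essentially the one in [13].

Let $G$ be a Lie group of dimension $n\ge2$, and let $H$ be a closed connected subgroup with normaliser $N=N_G(H)$. Write $\mathfrak h\subseteq\mathfrak g$ for the Lie algebras. A *realisation* of $\Gamma$ assigns a conjugate $g_vHg_v^{-1}$ to each vertex, so it is a point of $(G/N)^V$. Its motion sheaf is given by $S_v=\operatorname{Ad}(g_v)\mathfrak h\subseteq\mathfrak g\cong\mathbb R^n$.

**Corollary 5** ([13, Theorem 3.11]). *Suppose that $\dim H=1$ and that $N/H$ is finite, and let $\Gamma$ be a graph. If $(n-2)\Gamma$ is $(n-1,n)$-sparse, then $H^1(S)=0$ for a dense open set of realisations. Otherwise $H^1(S)\ne0$ for every realisation.*

*Proof.* Since $H$ is connected, $N$ is the stabiliser of $\mathfrak h$ for the adjoint action on $\operatorname{Gr}(1,\mathfrak g)$. The orbit map $G/N\to\operatorname{Gr}(1,\mathfrak g)$ is therefore an injective immersion. Both manifolds have dimension $n-1$, so it is an open embedding. Thus $(G/N)^V$ is identified with a Euclidean open subset of $M_{1,n}(\Gamma)$. By Theorem 2, its intersection with $U$ is dense and open in it in the sparse case, and empty otherwise. ∎

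### Minimal rigidity

Let $\Gamma$ be a graph with $|V|\ge2$, let $s=1$ and $n\geq 3$, and suppose that the lines $S_v$ are distinct. Then $S_e=0$ for every edge, and rank–nullity for $\delta_S$ gives
$$\dim H^0(S)-\dim H^1(S)=(n-1)|V|-(n-2)|E| .$$
The trivial motions form an $n$-dimensional subspace of $H^0(S)$. If they fill $H^0(S)$, then $\Gamma$ is connected, since each component contributes at least $n-1$ dimensions.

Call $\mathcal M_S$ *minimally rigid* if $H^1(S)=0$ and all its motions are trivial. By Theorem 2, a generic motion sheaf is minimally rigid exactly when $(n-2)\Gamma$ is $(n-1,n)$-sparse and $(n-2)|E|=(n-1)|V|-n$. The same holds for generic realisations in Corollary 5.

### Parallel redrawings and plane frameworks

For a graph and $s=1$, use the chart $P_v=[\,\mathrm{Id}_d\mid p_v\,]$ with $p_v\in\mathbb R^d$, and let $t_e$ be the last coordinate of $w_e$. Eliminating the other coordinates of $w_e$ turns the motion equations into
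$$q_u-q_v=t_e(p_u-p_v)\qquad(e=uv).$$
These are the equations of a parallel redrawing of $p$.

For $d=2$, turning each $q_v$ through a right angle gives an infinitesimal motion of the bar-joint framework $(\Gamma,p)$, in which $t_e$ is the angular velocity of the bar $e$. When the points are distinct, (3) says that $\omega_{ue}=-\omega_{ve}$ is a multiple of $p_u-p_v$ turned through a right angle, and that these vectors balance at each joint. So our stresses are the usual self-stresses, and Theorem 1 for $n=3$ is the Geiringer–Laman theorem.

In this setting Lemma 4 has a mechanical meaning. In a generic plane framework, multiplying the stress in each bar by that bar's angular velocity in an infinitesimal motion gives another self-stress.

### Whiteley's picture theorem

For $d=1$ and $P_v=(x_v,1)$, the matrix $D_E(P)$ is, up to signs of columns, the lifting matrix of the picture $x:V\to\mathbb R^{n-1}$. Whiteley's picture theorem ([14]; see also [8, §2]) states that its rows are independent for generic $x$ if and only if
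$$|J|\le|V(J)|+n|E(J)|-n$$
for every nonempty set $J$ of incidences. Here $V(J)$ and $E(J)$ are the sets of vertices and edges that occur in $J$.

Adding to $J$ a further incidence of an edge in $E(J)$ raises the left side by one and the right side by at most one. So it suffices to test the sets $J=I_F$, and the picture theorem is the case $d=1$ of Theorem 2.

Conversely, replace each vertex $v$ by $d$ copies, one for each row of $P_v$. This turns both $D_E(P)$ and $(*)$ into their $d=1$ versions, which gives the equivalence mentioned in the introduction.

### Scope of the argument

Lemma 4 needs the freedom to perturb each $S_v$ in every direction of the Grassmannian. For bar-joint frameworks in $\mathbb R^3$, the point stabilisers form only a 3-dimensional family in the 9-dimensional variety $\operatorname{Gr}(3,\mathbb R^6)$, so the argument does not apply to them.
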